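\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}

\title{Asymptotically optimal universal and unavoidable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chung and Erd\H{o}s asked for the largest size of a graph contained in every graph with $n$ vertices and $e$ edges. Buci\'c, Dragani\'c and Sudakov completed the determination of its order of magnitude. We show that if $e=\binom n2-m$ and $n\log n\ll m\ll n^2$, then the answer is $(1+o(1))n^3\log n/(2m)$. For smaller $m$ the problem is best stated in terms of universal graphs, and we solve it up to a factor of $9/8$. In particular, the smallest graph containing all graphs with $m$ edges has between $(4/9-o(1))m^2/\log^2m$ and $(1/2+o(1))m^2/\log^2m$ edges. Our constructions are explicit, which answers a question of Alon and Asodi.
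\end{abstract}

\section{Introduction}

Tur\'an's problem asks how many edges an $n$-vertex graph can have if it avoids a given subgraph. In 1983 Chung and Erd\H{o}s \cite{CE} turned this around and asked which graphs are the hardest to avoid. A graph is \emph{$(n,e)$-unavoidable} if it is a subgraph of each graph with $n$ vertices and $e$ edges, and $f(n,e)$ denotes the largest size of such a graph.

Chung and Erd\H{o}s found the order of magnitude of $f(n,e)$ for $e<\binom n2-n^{1+c}$, with finer estimates in parts of this range. The cases they left open were settled by Buci\'c, Dragani\'c and Sudakov \cite{BDS}. With $m=\binom n2-e$, the two papers give the following.
\begin{enumerate}[label=(\roman*)]
\item $f(n,e)=\binom n2-\Theta(m^2/\log^2m)$ if $m\le n\log n$.
\item $f(n,e)=\Theta(n^3\log n/m)$ if $n\log n<m\le n^2/4$.
\end{enumerate}
The main theorem of \cite{BDS} consists of (i) and the part $m<n^{3/2-\eps}$ of (ii). In the latter range its proof bounds the implied constant by $2^{-12}\eps$ from below and, by counting, by $1/2$ from above. As far as we know, these estimates have not been improved. We show that the counting bound is asymptotically the truth, all the way from $n\log n$ to $n^2$.

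\begin{thm}\label{thm:main}
If $n\log n\ll m\ll n^2$, then
\[
f\left(n,\binom n2-m\right)=(1+o(1))\frac{n^3\log n}{2m}.
\]
\end{thm}

\subsection{Universality}

An $n$-vertex graph is \emph{$(n,m)$-universal} if it contains every graph with $n$ vertices and $m$ edges. Let $g(n,m)$ be the least size of such a graph. Passing to complements gives $g(n,m)=\binom n2-f(n,\binom n2-m)$, so the first part of the next theorem restates Theorem \ref{thm:main}. The second part covers all smaller $m$.

\begin{thm}\label{thm:main2}
Let $m\to\infty$ and put $\lambda=n\log n/m$.
\begin{enumerate}[label=(\roman*)]
\item If $\lambda\to0$ and $m=o(n^2)$, then $g(n,m)=\binom n2-(1+o(1))\frac{n^3\log n}{2m}$.
\item If $\lambda$ is bounded away from $0$, then
\[
\int_0^\lambda xe^{-3x/2}\,dx-o(1)\le\frac{g(n,m)}{(m/\log m)^2}\le\frac12\left(1-e^{-\lambda}\right)^2+o(1).
\]
\end{enumerate}
\end{thm}

Part (ii) falls short of an asymptotic formula, but the gap is small. The upper bound equals $\int_0^\lambda2\sinh(x/2)e^{-3x/2}dx$, so the ratio of the two bounds increases from $1$ to $9/8$ as $\lambda$ goes from $0$ to $\infty$. For comparison, the constants obtained in \cite{BDS} for $m\le n\log n$ are $1/8$ and $2^{22}$.

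The case $n\ge2m$ is a problem of Babai, Chung, Erd\H{o}s, Graham and Spencer \cite{BCEGS}, whose order of magnitude was found by Alon and Asodi \cite{AA}.

\begin{cor}
The least size of a graph containing all graphs with $m$ edges and no isolated vertices lies between $(4/9-o(1))m^2/\log^2m$ and $(1/2+o(1))m^2/\log^2m$.
\end{cor}

The universal graphs of \cite{AA,BDS} are random. Alon and Asodi asked for explicit ones, and the question was repeated in \cite{HPP,BDS}. We use randomness only to find embeddings. Once the accuracy is fixed, each of our host graphs can be written down in deterministic polynomial time.

Universal graphs for bounded maximum degree were constructed by Alon and Capalbo \cite{AC1,AC2}. Bounded density was treated by Alon, Dodson, Jackson, McCarty, Nenadov and Southern \cite{ADJ} and, optimally up to a constant factor, by Chen, Hou and Liu \cite{CHL}. These results concern fixed degree or density, whereas the hardest graphs in our problem have average degree at least of order $\log n$. We do borrow from \cite{AC1,ADJ} the idea of blowing up a graph on tuples and choosing the coordinates one at a time.

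\medskip\noindent\textbf{Notation.} Logarithms are natural, $a\ll b$ means $a=o(b)$, and $x_+=\max(x,0)$. We write whp for ``with probability tending to $1$''. Throughout, $\eps>0$ is a sufficiently small constant. The constants in $O(\eps)$ are absolute, while other implied constants may depend on $\eps$ and on other fixed parameters. A \emph{twin partition} of a graph is a vertex partition such that every permutation preserving each part is an automorphism.

\section{Lower bounds for $g(n,m)$}

We first recall the counting bound from \cite{BDS}. If an $(n,m)$-universal graph has $t$ edges, then $n!\binom tm\ge\binom{\binom n2}{m}$. Hence $(t/\binom n2)^m\ge1/n!$, and
\begin{equation}\label{eq:count}
g(n,m)\ge\binom n2n^{-n/m}\ge\binom n2-\frac{n^3\log n}{2m}.
\end{equation}
For small $m$ we do better by using random graphs of many different orders at once.

\begin{lem}\label{lem:lower}
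Fix $\lambda_0>0$ and let $\ell=m/\log m\to\infty$. If $n\ge\lambda_0\ell$, then $g(n,m)\ge\big(\int_0^{\lambda_0}xe^{-3x/2}dx-o(1)\big)\ell^2$.
\end{lem}

\begin{proof}
Let $G$ be $(n,m)$-universal. We may assume that $e(G)\le m^2/2$. Fix $L>0$ and $a_1,\dots,a_r\in(0,\lambda_0]$. Given a partition of a subset of $V(G)$ and distinct vertices $x,y$ of this subset, let $W(x,y)$ be the edge density of $G$ between the parts containing $x$ and $y$, or within the part if they share one. Put $\phi=\min(\log(1/W),L)$.

We claim that for each $j$ there is a set $A_j$ of $k=2\lfloor a_j\ell/2\rfloor$ vertices such that, for every partition of $A_j$ into at most $2^r$ parts, the average of $\phi$ over the pairs in $A_j$ is at most $a_j+o(1)$. Let $H$ consist of a fixed perfect matching on $[k]$ and $m'=m-k/2$ independent uniformly random pairs $e_1,\dots,e_{m'}$. At most $(2e(G))^{k/2}\le m^k$ injections $\pi:[k]\to V(G)$ send the matching into $G$. For such a $\pi$ and a partition of its image, let $Z=\prod_i1/W(\pi(e_i))$ if all $\pi(e_i)$ are edges of $G$, and $Z=0$ otherwise. Then $\mathbb EZ\le1$. So with probability at least $2/3$ we have $Z\le3\cdot2^{rk}m^k$ for all $\pi$ and all partitions into at most $2^r$ parts.

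Since $k=o(m)$, Hoeffding's inequality and a union bound show that whp, for every such partition of $[k]$, the proportion of the $e_i$ joining any two given parts (possibly equal) is within $o(1)$ of its mean. Fix $H$ with both properties, embed it into $G$, and let $A_j$ be the image. Then $\sum_i\phi(\pi(e_i))\le\log Z\le(a_j+o(1))m'$, and the claim follows.

Now partition $\bigcup_jA_j$ by the Venn diagram of the sets $A_j$. Summing over ordered pairs, for $0\le s\le L$ and every $j$ we get
\[
\sum_{x\ne y}\big(s-\log(1/W(x,y))\big)_+\ge\sum_{x\ne y\in A_j}(s-\phi(x,y))\ge\big(a_j^2(s-a_j)-o(1)\big)\ell^2 .
\]
As $W=\int_0^\infty e^{-s}(s-\log(1/W))_+\,ds$, this gives
\[
2e(G)\ge\sum_{x\ne y}W(x,y)\ge\left(\int_0^Le^{-s}\max_ja_j^2(s-a_j)\,ds-o(1)\right)\ell^2 .
\]
Let $L$ grow and let the $a_j$ become dense in $(0,\lambda_0]$. The integral tends to $\int_0^\infty e^{-s}\Psi(s)ds$, where $\Psi(s)=\max_{0\le a\le\lambda_0}a^2(s-a)$. Here $\Psi'(s)=\min(2s/3,\lambda_0)^2$, and integrating by parts twice gives the value $2\int_0^{\lambda_0}xe^{-3x/2}dx$.
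\end{proof}

\section{Upper bounds for $g(n,m)$}

We treat the regimes $m\gg n\log n$ and $m=O(n\log n)$ separately, but both constructions rest on the same accounting. A vertex of the graph $H$ to be embedded has about $n$ possible images, which gives it a budget of $\log n$. An edge placed where the host has density $p$ costs $\log(1/p)$. We have to position the vertices so that the costs can be shared within the budgets, arrange an order in which they are actually paid, and build a host in which almost the whole budget can be spent.

The first lemma provides the positions. Its weights have average about $1$, so it loses nothing even when $H$ is regular.

\begin{lem}\label{lem:positions}
Let $C=2/\eps$ and $k=\lceil C/\eps\rceil$, and let $n\ge d\to\infty$. Every $n$-vertex graph $H$ with at most $dn$ edges has disjoint vertex sets $V_1,\dots,V_k$, each of size at least $(1-2\eps)n/k$, with the following property. Their union induces a graph of maximum degree at most $Cd$, and if the edges between $V_i$ and $V_j$ (possibly $i=j$) get weight $(i+j)/k$, then every subset $T$ of the union spans weight at most $(1+7\eps)d|T|$.
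\end{lem}

\begin{proof}
Delete the $\lfloor\eps n\rfloor$ vertices of largest degree. The remaining graph has $n'\ge(1-\eps)n$ vertices and maximum degree at most $Cd$. For $0<r\le r'$ put $\gamma(r,r')=1-r/(2r')$ and $\gamma(r',r)=r/(2r')$. By Brouwer's fixed point theorem there are numbers $r_u\in[\eps,\eps+C]$ with
\[
r_u=\eps+\frac1d\sum_{v\in N(u)}\gamma(r_u,r_v)\qquad\text{for all }u.
\]
Summing gives $\sum_ur_u\le(1+\eps)n$. Let $a_u=1/r_u$, and choose $x_u\in[0,a_u]$ uniformly and independently.

We split the amount $x_u+x_v$ between the ends of each edge $uv$. If $a_u\ge a_v$, with ties broken arbitrarily, then
\[
u\text{ pays }x_v+\min(x_u,a_u-a_v),\qquad v\text{ pays }(x_u-a_u+a_v)_+ .
\]
Given $x_u$, the first payment has mean at most $a_u-a_v/2=a_u\gamma(r_u,r_v)$. Given $x_v$, the second has mean $a_v^2/(2a_u)=a_v\gamma(r_v,r_u)$. So for any vertex $u$, given $x_u$, its total payment has mean at most $d$ and is a sum of at most $Cd$ independent terms in $[0,2/\eps]$. By the inequalities of Chebyshev and Markov, whp only $o(n)$ vertices pay more than $(1+\eps)d$.

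Sort the vertices by increasing $x_u$ and cut them into $k$ nearly equal intervals $V_1,\dots,V_k$. The expected number of $u$ with $x_u\le x$ is at most $(1+\eps)nx$. So whp, for each $1\le i<k$, at most $(1+2\eps)nx$ vertices lie below $x=in'/((1+2\eps)kn)$, with a linear margin. Hence $(i-1)/k\le(1+4\eps)x_u$ for all $u\in V_i$. Finally delete the vertices which pay too much. Then any set $T$ spans weight at most
\[
(1+4\eps)\sum_{uv\in E(H[T])}(x_u+x_v)+\frac2k\,e(H[T])\le(1+4\eps)(1+\eps)d|T|+\eps d|T|\le(1+7\eps)d|T|.\qedhere
\]
\end{proof}

In a greedy embedding each edge is paid for by its later end, which may lose a factor of $2$. We avoid this loss by spreading the work over many layers, with interactions only between nearby layers. This is the idea of spatial coupling, which Walzer \cite{Wal} used to peel random hypergraphs up to their orientability threshold. We need a deterministic version. For a positive integer $h$ put
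\[
\kappa(x)=\frac1{2h}\big|\{j\in\Z:0<|j|\le h,\ j\le x\}\big|.
\]
Given non-negative edge weights $w_{uv}$ and integer \emph{shifts} $\tau_u$, the \emph{load} of $u$ is $\sum_{v\in N(u)}w_{uv}\kappa(\tau_u-\tau_v)$.

\begin{lem}\label{lem:shifts}
For all $C'\ge1$ and $\eta>0$ there are $h$ and $M$ with the following property. Let $\rho>0$, and suppose that in a weighted graph on at most $n$ vertices all weighted degrees are at most $C'\rho$ and every set $T$ spans weight at most $\rho|T|$. Then there are shifts in $\{-M,\dots,0\}$ for which all but $\eta n$ vertices have load at most $(1+\eps)\rho$.
\end{lem}

\begin{proof}
Let $h=\lceil2C'/\eps\rceil$, and let $M$ be a large multiple of $h$. Start with all shifts equal to $0$. While some $u$ has $\tau_u>-M$ and load above $(1+\eps)\rho$, decrease $\tau_u$ by one. This lowers the load of $u$ by at most $C'\rho/(2h)\le\eps\rho/4$ and lowers no other load. So at the end every vertex with a negative shift has load at least $(1+3\eps/4)\rho$.

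Let $T_j=\{u:\tau_u\le-jh\}$. Only edges inside $T_j$ contribute to the loads in $T_{j+1}$, and $\kappa(x)+\kappa(-x)\le1+\eps/4$. Therefore $(1+3\eps/4)|T_{j+1}|\le(1+\eps/4)|T_j|$ for $j\ge0$. If $M$ is large enough, at most $\eta n$ vertices have shift $-M$, and all others have the required load.
\end{proof}

Our hosts are built from polynomial hash functions in the style of Wegman and Carter \cite{WC}. Given a large number $s$, let $P$ be the least prime exceeding $\log^{20}s$, and let $B\le s$ be a power of $P$. A \emph{label} is one of the $B$ polynomials $\xi$ over $\F_P$ of degree less than $\log_PB$. A \emph{name} is a triple $y=(y_1,y_2,y_3)\in\F_P^3$. Put $\langle\xi,y\rangle=y_2\xi(y_1)+y_3$. If $y$ is uniformly random, then so is $\langle\xi,y\rangle$. For $\xi\ne\xi'$, the pair $(\langle\xi,y\rangle,\langle\xi',y\rangle)$ is uniform on $\F_P^2$ given that $\xi(y_1)\ne\xi'(y_1)$, and this condition fails with probability at most $(\log s)/P$.

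\begin{lem}\label{lem:labels}
Consider a digraph without loops or parallel arcs, with out-degrees at most $\log^2s$ and in-degrees at most $\log^{10}s$. Suppose that each arc $vu$ carries a set $I_{vu}\subseteq\F_P$ of density $p_{vu}\ge\log^{-5}s$, and that $B\prod_up_{vu}\ge\log^5s$ for every $v$. Let $\mathcal Z$ be a family of at most $s^2$ vertex sets, each of size at least $\log^{200}s$. Then we can give names $y_u$ to all vertices and labels $\xi_v$ to some of them, so that $\langle\xi_v,y_u\rangle\in I_{vu}$ for every arc $vu$ with $v$ labelled, and so that for every $Z\in\mathcal Z$:
\begin{enumerate}[label=(\roman*)]
\item each name occurs at least $(1-\log^{-3}s)|Z|/P^3$ times in $Z$;
\item if $|Z|\ge B\log^{200}s$, each label--name pair occurs at least $(1-\log^{-3}s)|Z|/(BP^3)$ times in $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose the names uniformly and independently. Then (i) holds whp by Chernoff's inequality. Let $A_v$ be the set of labels satisfying the constraints at $v$, and choose $\xi_v\in A_v$ uniformly if $A_v\ne\emptyset$. With $\Pi=\prod_up_{vu}$, for distinct labels $\xi,\xi'$ we have
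\[
\PP(\xi\in A_v)=\Pi,\qquad\PP(\xi,\xi'\in A_v)\le\prod_u\left(p_{vu}^2+\frac{\log s}{P}\right)\le(1+\log^{-6}s)\Pi^2 .
\]
By Jensen's inequality,
\[
\PP(\xi_v=\xi)\ge\frac{\Pi}{\mathbb E\big[|A_v|\,\big|\,\xi\in A_v\big]}\ge\frac{\Pi}{1+(1+\log^{-6}s)B\Pi}\ge\frac{1-\log^{-4}s}{B}.
\]
Also $\xi_v$ is independent of $y_v$. By the degree bounds we can split a set $Z$ as in (ii) into at most $\log^{13}s$ classes, within each of which the closed out-neighbourhoods are disjoint. The pairs $(\xi_v,y_v)$ within a class are independent. Classes smaller than $|Z|/\log^{17}s$ cover at most $|Z|/\log^4s$ vertices. In any other class each label--name pair is expected at least $\log^{100}s$ times. Chernoff's inequality with relative error $\log^{-4}s$ and a union bound now give (ii) whp.
\end{proof}

A \emph{frame} with $K$ ports is a graph $\T$ with a density $p_e\in(0,1)$ for each edge $e$, and a \emph{port} $z(c,e)\in[K]$ for each vertex $c$ and each edge $e\ni c$. Suppose that $V_c$, $c\in V(\T)$, are disjoint vertex sets in a graph $H$, and that the pairs $(c,z)\in V(\T)\times[K]$ are linearly ordered. An edge $e=cc'$ is \emph{due} at $(c,z)$ if $z(c,e)=z$ and $(c',z(c',e))$ precedes $(c,z)$. The \emph{charge} of $v\in V_c$ at port $z$ is
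\[
\sum_{e=cc'\text{ due at }(c,z)}|N(v)\cap V_{c'}|\log(1/p_e).
\]

\begin{lem}\label{lem:frame}
Fix $K,\Delta$ and $\delta>0$, and let $s\to\infty$. Let $\T$ be a frame of any order with $K$ ports, maximum degree at most $\Delta$ and densities in $[\delta,1-\delta]$. There is a graph $G$ with parts $W_c$, $c\in V(\T)$, each of size $(1-\eps-o(1))s$, such that:
\begin{enumerate}[label=(\roman*)]
\item the density between $W_c$ and $W_{c'}$ is $p_e+o(1)$ if $e=cc'\in E(\T)$, and all other pairs of vertices are adjacent;
\item $G$ has a twin partition into sets of size at least $s^{\eps/3}$;
\item if all $V_c$ have size $s$ and, for some order, all charges are at most $(1-\eps)(\log s)/K$, then there are sets $V_c'\subseteq V_c$ and bijections $V_c'\to W_c$ which together embed $H[\bigcup_cV_c']$ into $G$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B$ be the largest power of $P$ not exceeding $s^{(1-\eps/2)/K}$. An \emph{address} for $c$ consists of a label $\xi_z$ for each port $z$ and a name $y_e$ for each edge $e\ni c$. There are $N_c=s^{1-\eps/2+o(1)}$ addresses, and $W_c$ has $\lfloor(1-\eps)s/N_c\rfloor$ vertices with each of them. For $e=cc'$ let $I_e=\{1,\dots,\lceil p_eP\rceil\}\subseteq\F_P$, and join $w\in W_c$ to $w'\in W_{c'}$ if
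\[
\big\langle\xi_{z(c,e)}(w),y_e(w')\big\rangle+\big\langle\xi_{z(c',e)}(w'),y_e(w)\big\rangle\in I_e .
\]
Join all pairs not corresponding to an edge of $\T$. Then (i) and (ii) hold.

For (iii), the bound on the charges implies that $e(V_c,V_{c'})=O(s\log s)$ whenever $cc'\in E(\T)$. Discard from each $V_c$ the $o(s)$ vertices with more than $\log^2s$ neighbours in the adjacent sets $V_{c'}$. We build the addresses of the other vertices by processing the pairs $(c,z)$ in order. A \emph{cell} is the set of surviving vertices of some $V_c$ on which the entries chosen so far take prescribed values. We maintain that if these entries have $N$ possible combinations, then each cell of $V_c$ has size at least $(1-o(1))s/N$. In particular, all cells have size at least $s^{\eps/3}$, and at least $Bs^{\eps/3}$ while some label is still missing.

Consider $(c,z)$. First give the vertices of $V_c$ their names for the edges due at $(c,z)$, splitting each cell as evenly as possible. For each such edge $e=cc'$, the vertices of $V_{c'}$ already have their labels at port $z(c',e)$ but have no $e$-names yet. For every edge $vu$ of $H$ with $v\in V_c$ and $u\in V_{c'}$, take an arc $vu$ with
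\[
I_{vu}=I_e-\big\langle\xi_{z(c',e)}(u),y_e(v)\big\rangle .
\]
The bound on the charges gives $B\prod_up_{vu}\ge s^{\eps/(2K)-o(1)}$. Apply Lemma \ref{lem:labels} to this digraph and the cells of the sets involved. Use the names it gives on $V_{c'}$ as $e$-names and the labels it gives on $V_c$ as $\xi_z$, and discard the unlabelled vertices of $V_c$.

Each $V_c$ is refined a bounded number of times, so the condition on cells is maintained. Each edge of $\T$ is due exactly once, so at the end the addresses respect all edges of $H$. Every address for $c$ is taken by at least $(1-o(1))s/N_c$ vertices, which is enough to cover $W_c$.
\end{proof}

\subsection{The first regime}

Here the universal graph is almost complete, so we describe its complement. Two $n$-vertex graphs \emph{pack} if some bijection between their vertex sets sends no edge to an edge.

\begin{thm}\label{thm:sparse}
Let $\log n\ll d\ll n$. There is an $n$-vertex graph $F$ with at least $(1-O(\eps))\frac{n^2\log n}{2d}$ edges which packs with every $n$-vertex graph $H$ with at most $dn$ edges.
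\end{thm}

The graph $F$ will consist of blocks of size $s=\Theta(n\log n/d)$. A vertex spends $\log(n/s)$ of its budget on the choice of a block and $\log s$ on its place inside the block. Lemma \ref{lem:frame} deals with the second choice. The difficulty with the first is that many vertices of $H$ may have almost the same neighbourhood. We overcome it by deleting the neighbourhood of one random vertex, a device related to the arguments for spread families in \cite{ALWZ,FKNP}.

\begin{proof}
\textbf{Step 1: preparing $H$.} Take $C,k$ from Lemma \ref{lem:positions}, and $h,M$ from Lemma \ref{lem:shifts} with $C'=2C$ and $\eta=\eps/k$. Let $K=\lceil h/\eps\rceil$. On the set of \emph{types} $\Sigma=[k]\times[K]$ define
\[
\omega\big((i,z),(i',z')\big)=\frac{i+i'}{k}\cdot\frac K{2h}\quad\text{if }0<|z-z'|\le h,
\]
and $\omega=0$ otherwise. Then $\omega\le K$, it vanishes on equal types, and its average over $\Sigma^2$ is at least $1-h/K\ge1-\eps$. We apply $\omega$ to any two objects which have types.

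\begin{claim}
There are $r$ and $\beta>0$, depending only on $\eps$, such that $H$ has an ordered family of at most $r$ disjoint vertex sets, called classes, with the following properties. Each class $Q$ has size at least $\beta n$, a type, and a reserve $R_Q\subseteq Q$ of size $\lfloor\eps|Q|\rfloor$. Moreover:
\begin{enumerate}[label=(\alph*)]
\item the classes of each type have total size at least $(1-5\eps)n/|\Sigma|$, and the union of all classes induces a graph of maximum degree at most $Cd$;
\item every $v\in Q$ satisfies $\sum_{Q'<Q}\omega(Q,Q')|N(v)\cap Q'|\le(1+10\eps)d$;
\item if $Q'<Q$ and $\omega(Q,Q')>0$, every $u\in Q'$ satisfies $|N(u)\cap R_Q|\le\frac{e(Q',R_Q)}{|Q'|}+\frac{\eps d|R_Q|}{Kn}$.
\end{enumerate}
\end{claim}

To prove this, apply Lemmas \ref{lem:positions} and \ref{lem:shifts} and discard the vertices of large load. Each $V_i$ keeps at least $(1-3\eps)n/k$ vertices, all of load at most $(1+9\eps)d$. Give each $u\in V_i$ the type $(i,z_u)$, where the $z_u\in[K]$ are uniform and independent. Given $z_u$, the sum of $\omega(u,v)$ over the neighbours $v$ with $z_v+\tau_v\le z_u+\tau_u$ has mean at most the load of $u$ and variance $O(d)$. So whp it exceeds $(1+10\eps)d$ for only $o(n)$ vertices, which we discard, and each type keeps at least $(1-4\eps)n/|\Sigma|$ vertices. Group the vertices by type and shift, and order the groups by $z+\tau$, breaking ties arbitrarily.

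Now split the groups into classes, starting with the last group. Put two vertices $u$ of the current group in the same part if, for every class $Q$ of a later group, they have the same value of $\lfloor Kn|N(u)\cap R_Q|/(\eps d|R_Q|)\rfloor$. By induction the later classes are boundedly many and have linear size, so the number of parts is bounded. Discard the parts of size less than a small constant times $n$, choosing the constants so that at most $\eps n/|\Sigma|$ vertices are lost over all groups. The other parts become classes, with arbitrary reserves. This proves the claim.

\medskip\noindent\textbf{Step 2: the graph $F$.} Let $A=\lceil r/\eps\rceil$ and $C_1=KC/(\eps\beta)$, and fix an even integer $t\ge4C_1^2/\eps^5$. Put
\[
N=\left\lfloor\frac{\eps td}{K\log n}\right\rfloor,\quad s=\left\lfloor\frac{(1-9\eps)n}{|\Sigma|AN}\right\rfloor,\quad L=(1+13\eps)\frac{td}N,\quad\theta=(1-3\eps)\frac{\log n}L,\quad\alpha=\frac{\log s}{\log n}.
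\]
Then $N\to\infty$, $\log n\ll s\ll n$, $L=\Theta(\log n)$ and $\eps/(2K)\le\theta\le\eps/K$. By a theorem of Alon \cite[Theorem 1.3]{Alon}, for fixed even $t\ge4$ and all large $N$ there is an explicit $t$-regular graph $\Gamma$ on $[N]$ whose non-trivial eigenvalues are at most $2\sqrt t$ in absolute value.

Take $A$ \emph{rows} of each type, each consisting of one \emph{block} in each of $N$ \emph{columns}. Blocks $b,b'$ are adjacent if $\omega(b,b')>0$ and their columns are adjacent in $\Gamma$. For such an edge $e=bb'$ write $\omega_e=\omega(b,b')$. Each block has at most $\Delta=|\Sigma|At$ neighbours. Fix a constant $R$ with $1/R\le\eps\theta\omega_e$ for all $e$, and let
\[
J_e=\{1,\dots,\lfloor(1-\alpha)\theta\omega_eR\rfloor\}\subseteq\Z_R .
\]
Each block has $R^\Delta$ \emph{sub-blocks}, indexed by vectors of $\Delta$ \emph{tags} from $\Z_R$. Every edge $e$ at the block is given its own tag $x_e$. Sub-blocks of $b$ and $b'$, where $e=bb'$, are \emph{linked} if the sum of their $e$-tags lies in $J_e$. Let $s_0=\lfloor(1-\eps)s/R^\Delta\rfloor$.

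If $\alpha\ge\eps$, form a frame with one port on the sub-blocks. Two of them are joined, with density $\exp(-\alpha\theta\omega_e)$, when their blocks form an edge $e$. Let $G$ be the graph given by Lemma \ref{lem:frame} for this frame and the parameter $s_0$. If $\alpha<\eps$, let $G$ be a complete graph with a part of size $s_0$ for each sub-block. To obtain $F$, take the complement of $G$, add all edges between linked sub-blocks, and add isolated vertices until there are $n$ vertices.

Consider an edge $e=bb'$. The proportion of linked pairs is $q_e=|J_e|/R\ge(1-\alpha-\eps)\theta\omega_e$. Since $\theta\omega_e\le\eps$, on the other pairs the complement of $G$ has density at least $(\alpha-O(\eps))\theta\omega_e$. So $F$ has density at least $(1-O(\eps))\theta\omega_e$ between $b$ and $b'$, and
\[
e(F)\ge(1-O(\eps))\frac{(|\Sigma|A)^2}2\,Nt\,s^2\theta\ge(1-O(\eps))\frac{n^2\log n}{2d}.
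\]

\medskip\noindent\textbf{Step 3: filling one block.} We will fill the blocks one by one. To \emph{fill} $b$ is to choose a set $X_b$ of at most $s$ unused vertices of $H$ and, for each edge $e=bb'$ with $b'$ already filled, to give $e$-tags to the vertices of $X_b$ and $X_{b'}$. We may also discard some vertices of $X_{b'}$, which still count as used. We require that no edge of $H$ joins $v\in X_b$ to $u\in X_{b'}$ with $x_e(v)+x_e(u)\in J_e$. We also keep the tags balanced: if $j$ tags have been assigned on a block, each combination is taken by at least $(1-o(1))s/R^j$ vertices. A block is modified at most $\Delta$ times, so these errors do not accumulate. The \emph{cost} of a vertex $v$ for $b$ is
\[
\sum_{b'}\omega(b,b')|N(v)\cap X_{b'}|,
\]
where $b'$ runs over the filled neighbours of $b$.

\begin{claim}
If $Y$ is a set of $\Omega(n)$ unused vertices, each of cost at most $L$ for $b$, then $b$ can be filled with vertices of $Y$.
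\end{claim}

Let $e_1,\dots,e_j$ be the edges from $b$ to filled blocks $b_1,\dots,b_j$. Give the vertices of each $X_{b_i}$ independent uniform $e_i$-tags. Choose $v_0\in Y$ uniformly and discard its neighbours from these sets. Only $O(L)=o(s)$ vertices are discarded, so whp the tags stay balanced.

Fix $\mathbf x\in\Z_R^j$. Let $S$ be the set of all $u\in X_{b_i}$, $i\in[j]$, with $x_{e_i}(u)+\mathbf x_i\in J_{e_i}$, taken before the discarding. It contains each vertex of $X_{b_i}$ independently with probability $q_{e_i}\le(1-\alpha)\theta\omega_{e_i}\le\eps$. Hence for every $v\in Y$,
\[
\PP(S\cap N(v)=\emptyset)\ge\exp\big(-(1+\eps)(1-\alpha)\theta L\big)\ge(s/n)^{1-\eps}.
\]
For a set $Z$, let $Y_Z$ consist of the vertices of $Y$ with no neighbour in $Z$. For fixed $v$, the set $S\setminus N(v)$ is distributed as $S$ conditioned on missing $N(v)$. Therefore
\[
\PP(S\setminus N(v_0)=Z)=\frac1{|Y|}\sum_{v\in Y_Z}\frac{\PP(S=Z)}{\PP(S\cap N(v)=\emptyset)}\le\PP(S=Z)\frac{|Y_Z|}{|Y|}\left(\frac ns\right)^{1-\eps}.
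\]
Summing over all $Z$ with $|Y_Z|<s$ shows that $|Y_{S\setminus N(v_0)}|<s$ with probability $O((s/n)^\eps)=o(1)$. So whp, for each of the boundedly many $\mathbf x$, at least $s$ vertices of $Y$ can be given the tags $\mathbf x$. Choosing disjoint sets of $\lfloor s/R^j\rfloor$ such vertices, one for each $\mathbf x$, proves the claim.

\medskip\noindent\textbf{Step 4: filling all blocks.} Assign each row to a class of its type, so that a class $Q$ gets at most $(1-2\eps)|Q|/(Ns)$ rows. This is possible because, by (a), the classes of one type can take at least $\frac{1-7\eps}{1-9\eps}A-r\ge A$ rows. We fill the rows in the order of their classes, each from its own class.

Consider a row of the class $Q$. All filled neighbours of its blocks belong to earlier classes. The set $Y_0$ of unused vertices of $Q\setminus R_Q$ always has size at least $\eps|Q|\ge\eps\beta n$. For a column $c'$ put
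\[
\psi(c')=\frac1{|Y_0|}\sum_{b'}\omega(Q,b')\,e(Y_0,X_{b'}),
\]
summed over the filled blocks $b'$ in that column. By (b), the average $\bar\psi$ of $\psi$ is at most $(1+10\eps)d/N$. A column holds at most $n/N$ vertices, so (a) gives $\psi\le C_1d/N$. For the block of our row in column $c$, the average cost over $Y_0$ is $\sum_{c'\in N_\Gamma(c)}\psi(c')$. By the eigenvalue bound,
\[
\sum_c\Big(\sum_{c'\in N_\Gamma(c)}\psi(c')-t\bar\psi\Big)^2\le4t\sum_{c'}\psi(c')^2\le4tN(C_1d/N)^2 .
\]
So this average cost exceeds $(1+11\eps)td/N$ for at most $4C_1^2N/(\eps^2t)\le\eps^3N$ columns. For a block in any other column, Markov's inequality gives at least $\eps|Y_0|$ vertices of cost at most $L$, and Step 3 applies. Repeating this, with $Y_0$ updated each time, we fill all but at most $\eps^3N$ blocks of the row.

We fill the remaining blocks from $R_Q$. Over all rows of $Q$ this uses at most $\eps^3|Q|$ vertices. Let $b$ be any block of the row. It has at most $t$ neighbours in each row, so its neighbours hold at most $t|Q'|/N$ vertices of any class $Q'$. By (c) and then (b), the average cost for $b$ over the whole of $R_Q$ is at most
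\[
\frac tN\sum_{Q'<Q}\omega(Q,Q')\left(\frac{e(Q',R_Q)}{|R_Q|}+\frac{\eps d|Q'|}{Kn}\right)\le(1+11\eps)\frac{td}N .
\]
So at least $\eps|R_Q|$ vertices of $R_Q$ have cost at most $L$. At least half of them are unused, and Step 3 applies again.

When all blocks are filled, assign the spare tags evenly and keep exactly $s_0$ vertices in each sub-block. No edge of $H$ joins linked sub-blocks. If $\alpha\ge\eps$, order the sub-blocks by the time at which their blocks were filled. All charges are at most $\alpha\theta L=(1-3\eps)\log s\le(1-\eps)\log s_0$, so Lemma \ref{lem:frame} embeds an induced subgraph of $H$ onto $V(G)$, respecting sub-blocks. If $\alpha<\eps$, such an embedding exists trivially. Mapping all other vertices of $H$ to the added isolated vertices of $F$ completes the packing.
\end{proof}

\subsection{The second regime}

We now turn to $m=O(n\log n)$, where the host has a positive proportion of non-edges. It can no longer be arranged in layers which interact only with nearby layers. Instead, the ports of each vertex play the role of the layers.

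\begin{lem}\label{lem:dense}
Fix $C$ and a symmetric $k\times k$ matrix $(\phi_{ij})$ with positive entries, and let $n$ be large. There is an $n$-vertex graph $G$ with at most $\big(k^{-2}\sum_{i,j}e^{-\phi_{ij}}+O(\eps)\big)n^2/2$ edges and a twin partition into sets of size at least $n^{\eps/4}$, which contains every $n$-vertex graph $H$ with the following property. There are disjoint sets $V_1,\dots,V_k\subseteq V(H)$, each of size at least $(1-2\eps)n/k$, whose union induces a graph of maximum degree at most $C\log n$. Moreover, if the edges between $V_i$ and $V_j$ get weight $\phi_{ij}$, every subset $T$ of the union spans weight at most $(1-5\eps)|T|\log n$.
\end{lem}

\begin{proof}
Take $h,M$ from Lemma \ref{lem:shifts} with $C'=1+2C\max\phi_{ij}$ and $\eta=\eps/k$. Let $K=\lceil h/\eps\rceil$ and $A=\lceil(M+1)/\eps\rceil$. Let $\mathcal D=\{(z,z')\in[K]^2:0<|z-z'|\le h\}$ and $R=|\mathcal D|+1$. Then $R$ is odd and $R\ge2hK(1-\eps)$. Fix a bijection $\chi:\Z_R\setminus\{0\}\to\mathcal D$ such that $\chi(-o)$ is always the reverse of $\chi(o)$.

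Define a frame on $[k]\times\Z_R\times[A]$ by joining $(i,o,a)$ to $(i',o',a')$ whenever $o\ne o'$. This edge has density $e^{-\phi_{ii'}}$, and its ports at the two ends are the two entries of $\chi(o'-o)$, in that order. Apply Lemma \ref{lem:frame} with $s=\lfloor(1-6\eps)n/(kRA)\rfloor$, and add $\Theta(\eps n)$ vertices of full degree to reach $n$ vertices. Since $1/R\le\eps$, the resulting graph $G$ has the stated size. It also has the stated twin partition.

Given $H$, apply Lemma \ref{lem:shifts} and discard the vertices of large load. Each $V_i$ keeps at least $(1-3\eps)n/k$ vertices, all of load at most $(1-4\eps)\log n$. Give them independent uniform offsets $o_u\in\Z_R$. For a vertex $u$ and a port $z$, consider the total weight of the edges $uv$ for which $\chi(o_v-o_u)=(z,z')$ with $z'+\tau_v\le z+\tau_u$. Given $o_u$, it has variance $O(\log n)$ and mean at most $2h/R$ times the load of $u$, hence at most $(1-3\eps)(\log n)/K$. So whp, for all but $o(n)$ vertices, all $K$ of these totals are at most $(1-\eps)(\log s)/K$. Discard the exceptions.

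Whp each pair $(i,o)$ is left with at least $(1-4\eps)n/(kR)\ge(A+M+1)s$ vertices. Among them we can choose $A$ disjoint sets $V_{(i,o,a)}$ of size $s$, on each of which the shift is constant. Order the pairs $(c,z)$ by $z$ plus the shift on $V_c$, breaking ties arbitrarily. The charges are bounded by the totals above, so Lemma \ref{lem:frame} applies. All vertices of $H$ which it does not embed go to the vertices of full degree.
\end{proof}

\begin{cor}\label{cor:dense}
Let $n\log n/m\to\lambda_0\in(0,\infty)$ and fix $\delta>0$. For large $m$ there is an $(n,m)$-universal graph with at most $\big(\frac12(1-e^{-\lambda_0})^2+\delta\big)m^2/\log^2m$ edges and a twin partition into sets of size $m^{\Omega(1)}$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:positions} with $d=m/n$, every graph with $n$ vertices and $m$ edges has the property in Lemma \ref{lem:dense} for $\phi_{ij}=(1-13\eps)\lambda_0(i+j)/k$ and a suitable $C$. As $\eps\to0$, the average of $e^{-\phi_{ij}}$ tends to $(1-e^{-\lambda_0})^2/\lambda_0^2$. Finally, $n=(\lambda_0+o(1))m/\log m$.
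\end{proof}

When $n$ is much larger than $m/\log m$, most vertices of $H$ have small degree. As in \cite{AA,BDS}, we accommodate them in sets of growing size and falling density. Lemma \ref{lem:labels} lets us do this explicitly.

\begin{lem}\label{lem:tail}
Fix $\Lambda\ge500$, let $\ell=m/\log m$ and $n_0=\lfloor\Lambda\ell\rfloor$, and suppose that $3n_0\le n\le2m$. Let $G_0$ be an $(n_0,m)$-universal graph with a twin partition into sets of size $m^{\Omega(1)}$. Then $g(n,m)\le e(G_0)+(C_0/\Lambda^2+o(1))\ell^2$ for an absolute constant $C_0$.
\end{lem}

\begin{proof}
Given $H$, list its vertices by decreasing degree and set aside the first $\lceil m/\log^4m\rceil$. The others have degree at most $2\log^4m$. Cut them into consecutive sets $V_0,\dots,V_J$, where $|V_0\cup\dots\cup V_j|=2^jn_0$ for $j<J$ and the total lies in $[2^Jn_0,2^{J+1}n_0)$. These sizes do not depend on $H$. For $j\ge1$ put $x_j=2^j\Lambda\le3\log m$. The vertices of $V_j$ have degree at most $5(\log m)/x_j$.

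Use labels and names with $s=m$, where $B$ is the largest power of $P$ not exceeding $\sqrt m$. Let $I_j=\{1,\dots,\lceil P/x_j^4\rceil\}$. We define the host as follows. From each twin class $Z$ of $G_0$ keep $\lfloor(1-\log^{-3}m)|Z|/P^3\rfloor$ vertices for each name, and let $W_0$ be the set of kept vertices, with the edges of $G_0$. For $j\ge1$ let $W_j$ have $\lfloor(1-\log^{-3}m)|V_j|/(BP^3)\rfloor$ vertices for each label--name pair. Join $w\in W_j$ to another vertex $w'\in W_0\cup\dots\cup W_j$ whenever $\langle\xi(w),y(w')\rangle\in I_j$. This adds at most $\sum_j2x_j^{-4}(2x_j\ell)^2\le C_0\ell^2/\Lambda^2$ edges. Finally add $O(m/\log^3m)$ vertices of full degree to reach $n$ vertices, at a price of $o(\ell^2)$ edges.

Embed $H[V_0]$ into $G_0$. For $j\ge1$ take an arc, carrying the set $I_j$, from each $v\in V_j$ to each of its neighbours in $V_0\cup\dots\cup V_j$. The product of the densities at $v$ is at least $m^{-20(\log x_j)/x_j}\ge m^{-1/4}$. Apply Lemma \ref{lem:labels}, with $\mathcal Z$ consisting of $V_1,\dots,V_J$ and the preimages of the twin classes. It provides enough vertices to cover $W_0$ with the right twin classes and names, and each $W_j$ with the right labels and names. All edges between the vertices so placed are preserved. The remaining vertices of $H$ go to the vertices of full degree.
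\end{proof}

\subsection{Completing the picture}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:main2}]
Part (i) of Theorem \ref{thm:main2}, and with it Theorem \ref{thm:main}, follows from \eqref{eq:count} and Theorem \ref{thm:sparse} with $d=m/n$, by letting $\eps\to0$.

For part (ii) we may pass to a subsequence on which $\lambda\to\lambda_1\in(0,\infty]$. Then also $n/(m/\log m)\to\lambda_1$. The lower bound follows from Lemma \ref{lem:lower} by letting $\lambda_0$ increase to $\lambda_1$. If $\lambda_1<\infty$, the upper bound is Corollary \ref{cor:dense}. If $\lambda_1=\infty$, we may assume that $n\le2m$, since for larger $n$ we can add isolated vertices to a $(2m,m)$-universal graph. Apply Lemma \ref{lem:tail} to the graph from Corollary \ref{cor:dense} with $\lambda_0=\Lambda$. This gives
\[
g(n,m)\le\left(\frac12+\delta+\frac{C_0}{\Lambda^2}+o(1)\right)\frac{m^2}{\log^2m},
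\]
where $\delta$ is arbitrarily small and $\Lambda$ is arbitrarily large.
\end{proof}

\section{Concluding Remarks}

Buci\'c, Dragani\'c and Sudakov \cite{BDS} also asked for the least size of an $n$-vertex graph containing all $n$-vertex graphs of maximum degree at most $D$, when $D$ grows with $n$. Our results answer this asymptotically for $D=\Omega(\log n)$ and $D=o(n)$, including the window $D=\Theta(\log n)$.

\begin{thm}
If $D=\Omega(\log n)$ and $D=o(n)$, then this least size is $\binom n2n^{-(2+o(1))/D}$.
\end{thm}

\begin{proof}
If $D\gg\log n$, the upper bound follows from Theorem \ref{thm:main2} with $m=\lfloor Dn/2\rfloor$. If $D/\log n\to\mu\in(0,\infty)$, it follows from Lemma \ref{lem:dense} with $k=1$ and $\phi_{11}=(1-6\eps)2/\mu$.

For the lower bound let $G$ be universal, and let $H$ be the binomial random graph on $n$ vertices with edge probability $(1-\eps)D/n$. Each degree is at most $D$ with probability at least $1/2$, so by Harris's inequality all of them are with probability at least $2^{-n}$. The probability that $H$ has fewer than $m'=(1-2\eps)Dn/2$ edges is $e^{-\Omega(Dn)}$. So with probability at least $2^{-n-1}$, the graph $H$ has at least $m'$ edges and embeds into $G$. Conditioning on $e(H)$ and summing over bijections, this probability is at most $n!\,(e(G)/\binom n2)^{m'}$. Hence $e(G)\ge\binom n2n^{-n/m'}$.
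\end{proof}

The main problem left open is to close the gap in Theorem \ref{thm:main2}(ii). We do not even know that the normalised value of $g(n,m)$ converges. Index the vertices of the host by $x\in[0,\lambda]$, in units of $m/\log m$. Our construction has density $e^{-(x+y)}$ between $x$ and $y$, while the lower bound corresponds to density $e^{-3\max(x,y)/2}$. We suspect that neither is optimal. Since Lemma \ref{lem:dense} allows any matrix, a version of Lemma \ref{lem:positions} with better weights would immediately improve the upper bound. It would also be interesting to find the leading constant of $f(n,e)$ when $e/\binom n2$ tends to a limit strictly between $0$ and $1$.

\begin{thebibliography}{99}
\bibitem{Alon} N. Alon, \emph{Explicit expanders of every degree and size}, Combinatorica 41 (2021), 447--463.
\bibitem{AA} N. Alon and V. Asodi, \emph{Sparse universal graphs}, J. Comput. Appl. Math. 142 (2002), 1--11.
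\bibitem{AC1} N. Alon and M. Capalbo, \emph{Sparse universal graphs for bounded-degree graphs}, Random Structures Algorithms 31 (2007), 123--133.
\bibitem{AC2} N. Alon and M. Capalbo, \emph{Optimal universal graphs with deterministic embedding}, Proc. SODA 2008, 373--378.
\bibitem{ADJ} N. Alon, N. Dodson, C. Jackson, R. McCarty, R. Nenadov and L. Southern, \emph{Universality for graphs with bounded density}, arXiv:2311.05500.
\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu and J. Zhang, \emph{Improved bounds for the sunflower lemma}, Ann. of Math. 194 (2021), 795--815.
\bibitem{BCEGS} L. Babai, F. R. K. Chung, P. Erd\H{o}s, R. L. Graham and J. H. Spencer, \emph{On graphs which contain all sparse graphs}, Ann. Discrete Math. 12 (1982), 21--26.
\bibitem{BDS} M. Buci\'c, N. Dragani\'c and B. Sudakov, \emph{Universal and unavoidable graphs}, Combin. Probab. Comput. 30 (2021), 942--955.
\bibitem{CHL} W. Chen, J. Hou and S. Liu, \emph{Optimal spanning universal hypergraphs for bounded density}, arXiv:2612.16442.
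\bibitem{CE} F. R. K. Chung and P. Erd\H{o}s, \emph{On unavoidable graphs}, Combinatorica 3 (1983), 167--176.
\bibitem{FKNP} K. Frankston, J. Kahn, B. Narayanan and J. Park, \emph{Thresholds versus fractional expectation-thresholds}, Ann. of Math. 194 (2021), 475--495.
\bibitem{HPP} S. Hetterich, O. Parczyk and Y. Person, \emph{On universal hypergraphs}, arXiv:1509.03983.
\bibitem{Wal} S. Walzer, \emph{Peeling close to the orientability threshold: spatial coupling in hashing-based data structures}, arXiv:2001.10500.
\bibitem{WC} M. N. Wegman and J. L. Carter, \emph{New hash functions and their use in authentication and set equality}, J. Comput. System Sci. 22 (1981), 265--279.
\end{thebibliography}

\end{document}
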